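\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\oo}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\hh}{\mathcal H}
\newcommand{\heck}{C^*_r(P_A,P_\oo)}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\matr}[2]{\begin{pmatrix}1&#1\\0&#2\end{pmatrix}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
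\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[Phase transitions for orders in simple algebras]{Phase transitions on Hecke C*-algebras\\ of orders in simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the KMS states at every nonzero inverse temperature, and the ground states, of the Hecke C*-algebra of the `$ax+b$' groups of an arbitrary order in an arbitrary finite-dimensional simple algebra over $\Q$. Unless the algebra is a totally definite quaternion algebra, an extreme KMS state is given by a flag of subspaces at each finite place and a point in a quotient of an abelian Galois group. The Young diagrams of the flags govern the partition function, the range of temperatures and the amount of broken symmetry. Totally definite quaternion algebras have a different phase diagram, which we also determine. For the $2\times2$ integer matrices the classification disproves a conjecture of Laca, Larsen and Neshveyev.
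\end{abstract}

\maketitle

\section*{Introduction}

Bost and Connes \cite{BC} obtained a phase transition with spontaneous symmetry breaking from the Hecke algebra of the affine groups of $\Z\subset\Q$. Laca and van Frankenhuijsen \cite[Theorem 3.1]{LvF} proved a corresponding theorem for the full affine groups of the ring of integers in a number field of class number one. The restriction on the class number was removed by Laca, Neshveyev and Trifkovi\'c \cite[Sections 2--3]{LNT}, using \cite{LLN3,N2}, and the ground states of the orientation preserving system were found in \cite{LLN4}.

The construction also makes sense for noncommutative rings, but there much less is known. Laca, Larsen and Neshveyev \cite{LLN1} studied $\Mat_2(\Z)\subset\Mat_2(\Q)$. They classified the KMS states that satisfy a regularity hypothesis, and conjectured that for $\beta\ne0,1$ there are no others. The difficulty is that singular matrices have large stabilizers, so that KMS states do not reduce to measures. In the related Connes--Marcolli systems, for which see \cite{LLN2,Shen}, an additional archimedean variable removes this difficulty.

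Here we solve the classification problem for every order, maximal or not, in every finite-dimensional simple algebra $A$ over $\Q$. It turns out that the singular matrices carry a large supply of equilibrium states.

In Section \ref{S:hecke} we realize the Hecke C*-algebra as a corner in a crossed product by an adelic affine group. In Section \ref{S:local} we list the irreducible representations of the local affine groups. Those in which the dynamics is implemented are indexed by flags of subspaces, and the partition function of a flag is a product over the boxes of a Young diagram.

The main result is Theorem \ref{main}. It says that, if $A$ is not a totally definite quaternion algebra, the extreme KMS states are exactly the thermodynamic limits of Gibbs states in tensor products of these representations. It also says when two limits coincide. In particular there are KMS$_\beta$ states for every $\beta>0$, and when $A$ is noncommutative they are never unique. The totally definite case is settled in Theorem \ref{definite}; there no KMS$_\beta$ states exist for $0<\beta<1$. In Section \ref{S:examples} we specialize to orders in number fields, show that the conjecture of \cite{LLN1} is false, and exhibit partial symmetry breaking along finite abelian extensions.

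Several of our methods have earlier sources. The local analysis iterates Mackey's method, as is customary for the mirabolic group, cf.\ \cite{BZ}. The use of twisted Euler products to prove uniqueness, and of pairs of primes to compute the type, follows Neshveyev \cite{N1,N2}. The recursion \eqref{E:recursion} is of the kind studied by Yor \cite{Yor}. The idea of deriving uniqueness from bounds on Hecke operators comes from \cite{LLN2}.

\section{The Hecke C*-algebra of an order}\label{S:hecke}

Let $A$ be a finite-dimensional simple $\Q$-algebra with centre $K$, and write $\dim_KA=n^2$. Let $\oo\subset A$ be an order, that is, a unital subring which is a $\Z$-lattice of full rank. Fix a set $\Sigma$ of real places of $K$ containing those at which $A$ ramifies. Let $A^+$ be the group of $a\in A^*$ whose reduced norm $\nrd a$ is positive at $\Sigma$, and put $\oo^+=\oo^*\cap A^+$. We consider
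\[
P_\oo=\matr{\oo}{\oo^+}\ \subset\ P_A=\matr{A}{A^+}.
\]
The smallest $\Sigma$ gives $A^+=A^*$, as in \cite{LvF}. The largest gives the orientation preserving groups of \cite{BC,LLN1,LNT}.

Let $X=A\otimes\A_{\Q,f}$ and $\hat\oo=\oo\otimes\hat\Z$, and let $G=X^*$ and $W=\hat\oo^*$, with the idelic topology. Let $\Gamma$ be the closure of $A^+$ in $G$. Put
\[
P=\matr XG,\qquad J=\matr{\hat\oo}{W},\qquad P_\Gamma=\matr X\Gamma .
\]
The group $P_A$ is dense in $P_\Gamma$ and meets the compact open subgroup $J\cap P_\Gamma$ in $P_\oo$. Hence $(P_A,P_\oo)$ is a Hecke pair, and
\begin{equation}\label{E:corner}
\heck=p_\Gamma C^*_r(P_\Gamma)p_\Gamma,
\end{equation}
where $p_\Gamma$ is the averaging projection of $J\cap P_\Gamma$; see \cite[Section 2.1]{LLN1}.

For $g\in G$ let $N(g)$ be the inverse of the idelic absolute value of $\nrd g$. We regard homomorphisms on $G$ also as homomorphisms on $P$. The dynamics is given on the canonical unitaries by
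\[
\sigma_t(u_g)=N(g)^{it}u_g .
\]
Thus $N$ is the absolute norm when $A=K$ and the absolute value of the determinant when $A=\Mat_n(\Q)$, in agreement with \cite{LvF,LLN1}.

The space $\Omega=G/\Gamma=P/P_\Gamma$ is compact, by finiteness of class numbers, and the image $\Omega_0$ of $W$ is compact and open in it. Let $\B=C(\Omega)\rtimes_rP$, with $\sigma$ acting trivially on $C(\Omega)$. Let $p\in\B$ be the averaging projection of $J$, and put $p_0=1_{\Omega_0}p$.

\begin{proposition}
There is a $\sigma$-equivariant isomorphism $\heck\cong p_0\B p_0$.
\end{proposition}

\begin{proof}
By the reduced form of Green's imprimitivity theorem \cite{Gr,QS}, a completion of $C_c(P)$ is a Morita equivalence between $\B$ and $C^*_r(P_\Gamma)$. The two inner products of $1_J$ with itself are positive multiples of $p_0$ and $p_\Gamma$. So a multiple of $1_J$ is a partial isometry between these projections in the linking algebra. The dynamics acts on the bimodule as multiplication by $N^{it}$, which fixes $1_J$.
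\end{proof}

\begin{proposition}
There are no KMS$_\beta$ states on $\heck$ for $\beta<0$. Its tracial states are those of its quotient $C^*_r(A^+,\oo^+)$.
\end{proposition}

\begin{proof}
For a positive integer $k\in A^+$, the element $u_kp_\Gamma$ is an isometry in \eqref{E:corner}. A KMS$_\beta$ state gives its range projection the value $N(k)^{-\beta}$, so $\beta\ge0$. This projection lies under the averaging projection of $k\inv\hat\oo\subset X$. For a trace it follows that $X$ fixes the cyclic vector of the associated representation of $P_\Gamma$, and hence acts trivially. Finally, a representation of $\Gamma$ is tempered if and only if its pullback to $P_\Gamma$ is, because $X$ is amenable and restriction to $\Gamma$ preserves temperedness.
\end{proof}

For $A=\Q(i)$ and $\oo=\Z[i]$ this gives many $\sigma$-invariant traces, since $N$ is not injective on $A^*/\oo^*$. So $\beta=0$ has to be left out of the uniqueness statement of \cite[Theorem 3.1]{LvF}. From now on $\beta>0$.

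Let $p'$ be an invariant projection in a C*-dynamical system $(\mathcal A,\sigma)$, and let $\phi$ be an invariant positive functional on $p'\mathcal Ap'$. We write $\rho_\phi$ for the GNS representation of $a\mapsto\phi(p'ap')$, and $\M_\phi=\rho_\phi(\mathcal A)''$. Then $\sigma$ extends to $\M_\phi$, the projection $p'$ has central support $1$, and $p'\M_\phi p'$ is the von Neumann algebra of $\phi$. So a KMS state $\phi$ is extreme if and only if $\M_\phi$ is a factor. If $\phi$ is an extreme ground state, then $\rho_\phi$ is irreducible and $\sigma_t=\Ad e^{itL}$, where $L$ kills the cyclic vector and is positive on the range of $p'$. See \cite[Section 5.3]{BR}.

\begin{lemma}\label{weight}
If $\phi$ is KMS$_\beta$, there is a unique faithful normal semifinite weight $\Phi$ on $\M_\phi$ that extends $\phi$ and has modular group $\sigma_{-\beta t}$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the direct sum of $\phi$ and a faithful normal semifinite weight on the complementary corner. The automorphism $\sigma_{-\beta t}\sigma^\Psi_{-t}$ is the identity on $p'\M_\phi p'$. As $p'$ has central support $1$, it is implemented by a unique unitary $w_t\in\M_\phi$ with $w_tp'=p'$. These unitaries form a continuous $\sigma^\Psi$-cocycle, so by Connes' theorem \cite[Section VIII.3]{Tak} they are the cocycle derivative of a weight $\Phi$ as required. Two such weights differ by a central density which equals $1$ on $p'$, so they coincide.
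\end{proof}

\begin{lemma}\label{galois}
If $A$ is not a totally definite quaternion algebra, then $\Gamma$ is normal in $G$, and $\nrd$ followed by the Artin map identifies $\Omega$ with $\Gal(K^\Sigma/K)$. Here $K^\Sigma$ is the maximal abelian extension of $K$ in which the real places outside $\Sigma$ stay real.
\end{lemma}

\begin{proof}
The map $\nrd\colon G\to\A_{K,f}^*$ is onto, and by strong approximation its kernel lies in $\Gamma$. By the Hasse--Schilling norm theorem, $\nrd A^+$ is the group $K^+$ of elements of $K^*$ that are positive at $\Sigma$. See \cite{PR} for both theorems. Hence $\Omega=\A^*_{K,f}/\overline{K^+}$, and class field theory gives the result.
\end{proof}

\section{The local representations}\label{S:local}

Fix a finite place $v$ of $K$, with residue field of order $q$. Write $A_v=\Mat_m(D)$, where $D$ is a division algebra of index $d=n/m$. Let $\Lambda$ be the maximal order of $D$ and $\mathfrak P$ its maximal ideal, so that $|\Lambda/\mathfrak P|=q^d$. If $g\in\GL_r(D)$ has entries in $\Lambda$, then $\log_qN(g)$ is the length of $\Lambda^r/\Lambda^rg$. The component $P_v$ of $P$ is a subgroup of $\GL_{2m}(D)$, and we put $J_v=P_v\cap\GL_{2m}(\Lambda)$. Let $\psi$ be a character of $K_v$ whose conductor is the ring of integers. With $\trd$ the reduced trace, $\mathfrak d=\{x\in D:\psi(\trd(\Lambda x))=1\}$ is a power of $\mathfrak P$.

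\begin{definition}
A \emph{chain} $F$ is a sequence $D^m\supset V_1\supset\dots\supset V_k$, $k\ge0$, of nonzero left subspaces of row vectors, repetitions allowed, whose dimensions $r_i$ satisfy $r:=m-\sum_ir_i\ge0$. It is a \emph{flag} if $r=0$, and then its \emph{shape} is the partition $\lambda=(r_1,\dots,r_k)$ of $m$. The \emph{trivial flag} is the unique one of shape $(m)$.
\end{definition}

Given a chain, put $r_0=m$ and $y_0=1$. For $1\le i\le k$ choose an $r_i\times m$ matrix $y_i$ whose rows are a $\Lambda$-basis of $V_i\cap\mathfrak d^i\Lambda^m$, and define the $r_i\times r_{i-1}$ matrix $x_i$ by $y_i=x_iy_{i-1}$. Let $Q_F\subset P_v$ be the group of block upper unitriangular matrices with diagonal blocks of sizes $r_0,\dots,r_k,r$. It has the character
\[
\psi_F(u)=\psi\Big(\sum_{i=1}^k\trd(u_{i-1,i}\,x_i)\Big).
\]
The group $\GL_r(D)$, placed in the last block, normalizes $Q_F$ and fixes $\psi_F$. For an irreducible unitary representation $\tau$ of $\GL_r(D)$ put
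\[
\pi_{F,\tau}=\Ind_{Q_F\rtimes\GL_r(D)}^{P_v}(\psi_F\otimes\tau).
\]

\begin{proposition}\label{dual}
The group $P_v$ is of type I, and $(F,\tau)\mapsto\pi_{F,\tau}$ is a Borel parametrization of its unitary dual. For a character $\eta$ of $\GL_m(D)$ we have $\pi_{F,\tau}\otimes\eta\cong\pi_{F,\tau\otimes\eta}$.
\end{proposition}

\begin{proof}
We use Mackey's theorem \cite{Mackey} on a semidirect product $B\rtimes G'$ with $B$ abelian and locally closed $G'$-orbits in $\hat B$. Its irreducible representations are obtained, each once, by choosing a point in each orbit and an irreducible representation of the stabilizer, and inducing. The group is of type I if all stabilizers are.

Let $P(a,b)$ be the group of block matrices $\left(\begin{smallmatrix}1_a&z\\0&g\end{smallmatrix}\right)$ with $g\in\GL_b(D)$, so that $P_v=P(m,m)$. The characters of its translation subgroup are $z\mapsto\psi(\trd(zx))$, with $x$ a $b\times a$ matrix, and $g$ acts by $x\mapsto gx$. The orbits are locally closed and are classified by the row space of $x$, which is any subspace of $D^a$ of dimension $j\le b$. If $x$ consists of a basis of this subspace followed by zero rows, its stabilizer is $P(j,b-j)$.

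Now iterate, starting from $P(m,m)$ and identifying $D^{r_i}$ with $V_i$ by means of $y_i$. The process stops when the zero orbit is chosen. What remains then is $\GL_r(D)$, which is of type I by \cite{Be}. Induction in stages gives the list. The parametrization is a Borel bijection between standard Borel spaces, hence a Borel isomorphism. The last assertion holds because induction commutes with twisting.
\end{proof}

Let $F$ be a flag, so that there is no $\tau$. Then $\pi_F$ acts by left translation on a space $\hh_F$ of functions on $P_v$ with $\xi(gu)=\psi_F(u)\inv\xi(g)$. Let $H_F$ be multiplication by $\log N$, and let $M_F(\eta)$ be multiplication by a character $\eta$ of $\GL_m(D)$. Then
\begin{equation}\label{E:cov}
e^{itH_F}\pi_F(g)e^{-itH_F}=N(g)^{it}\pi_F(g),\qquad
M_F(\eta)\pi_F(g)M_F(\eta)^*=\eta(g)\pi_F(g).
\end{equation}

For a box $s=(i,j)$, $1\le j\le r_i$, of the Young diagram of $\lambda$, let
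\[
a(s)=r_i-j,\qquad h(s)=\#\{i'\ge i:r_{i'}\ge j\}.
\]
These are the arm length, and the leg length plus one. With $r_{k+1}=0$, put
\[
b(\lambda)=\max_{s\in\lambda}\frac{a(s)}{h(s)},\qquad \gap(\lambda)=\max_{1\le i\le k}(r_i-r_{i+1}).
\]
Since $r_{i+h(s)}<j$, we have
\begin{equation}\label{E:gap}
a(s)+1\le h(s)\gap(\lambda),\quad\text{with equality for some $s$ with $h(s)=1$.}
\end{equation}

\begin{proposition}\label{partition}
Let $F$ be a flag of shape $\lambda$.
\begin{enumerate}
\item On the $J_v$-fixed vectors, $H_F$ has eigenvalues $j\log q$, $j\ge0$. The multiplicity of $j\log q$ is the coefficient of $T^j$ in
\[
\prod_{s\in\lambda}\big(1-q^{d\,a(s)}T^{h(s)}\big)\inv .
\]
The eigenspace for $0$ is spanned by a unit vector $\xi_F$ supported on $J_vQ_F$.
\item Let $J'\subset J_v$ be an open subgroup. Then $e^{-\beta H_F}$ has finite trace on the $J'$-fixed vectors if and only if $\beta>d\,b(\lambda)$.
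\end{enumerate}
\end{proposition}

\begin{proof}
The $J'$-fixed vectors have an orthogonal basis indexed by the double cosets $J'gQ_F$ such that
\begin{equation}\label{E:relevant}
\psi_F=1\quad\text{on }Q_F\cap g\inv J'g ,
\end{equation}
and the corresponding eigenvalue is $\log N(g)$.

(1) By the Iwasawa decomposition, the double cosets for $J_v$ are represented once each by the block diagonal matrices $g=(g_0,g_1,\dots,g_k)$ with $g_0=1$ and $g_i\in\GL_{r_i}(\Lambda)\backslash\GL_{r_i}(D)$. Condition \eqref{E:relevant} says that each $g_ix_ig_{i-1}\inv$ has entries in $\mathfrak d$. In terms of the full lattices $L_i=\mathfrak d^{-i}\Lambda^{r_i}g_iy_i$ in $V_i$, it reads
\[
\Lambda^m=L_0\supset L_1\supset\dots\supset L_k .
\]
Moreover, $\log_qN(g)$ is the sum of the lengths of the modules $(V_i\cap\Lambda^m)/L_i$.

To count these sequences, choose subspaces $0=E_0\subset E_1\subset\dots\subset E_m$ with $\dim E_j=j$ and $E_{r_i}=V_i$. For $j\le r_i$, the image of $L_i\cap E_j$ in $E_j/E_{j-1}$ is $\mathfrak P^{c_{ij}}$ times the image of $L_{i-1}\cap E_j$, for some $c_{ij}\ge0$. Given $L_{i-1}$ and the numbers $c_{ij}$, write $L_i$ in Hermite normal form with respect to an adapted basis of $L_{i-1}\cap V_i$. There are $r_i-j$ free entries modulo $\mathfrak P^{c_{ij}}$ for each $j$, hence $\prod_jq^{d(r_i-j)c_{ij}}$ choices for $L_i$. The number $c_{ij}$ contributes to the length of $(V_{i'}\cap\Lambda^m)/L_{i'}$ exactly when $i'\ge i$ and $r_{i'}\ge j$. So the total length is $\sum_sh(s)c_s$. Summing over all $(c_s)_{s\in\lambda}$ gives (1).

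(2) The case $J'=J_v$ follows from (1), and the trace increases when $J'$ shrinks. It remains to bound the trace for a normal open subgroup $J'$, say of index $I$. Let $z$ be the block scalar matrix $(1,I,I^2,\dots,I^k)\in P_v$. It normalizes $Q_F$, and
\[
\psi_F(z\inv uz)=\psi_F(u)^I=\psi_F(u^I).
\]
If $u\in g\inv J_vg$, then $u^I\in g\inv J'g$. Hence \eqref{E:relevant} for $(J',g)$ implies \eqref{E:relevant} for $(J_v,gz)$. Right multiplication by $z$ permutes the double cosets for $J_v$, and each of these contains at most $I$ double cosets for $J'$. So the trace for $J'$ is at most $I\,N(z)^\beta$ times the trace for $J_v$.
\end{proof}

For the trivial flag, (1) is Hey's classical formula for the zeta function of $\Mat_m(\Lambda)$. In general the product is the reciprocal of Macdonald's $c_\lambda(q^d,T)$ \cite[Chapter VI]{Mac}.

\section{The phase transition}\label{S:main}

In this section $A$ is not a totally definite quaternion algebra. So $\Omega$ is the profinite abelian group of Lemma \ref{galois}, and $\Omega_0$ is an open subgroup. A character $\chi\in\hat\Omega$ is both a unitary in $C(\Omega)$ and a character of $P$, and $\chi u_g\chi^*=\chi(g)u_g$.

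Choose the identifications $A_v=\Mat_{m_v}(D_v)$ so that $J\subset\prod_vJ_v$. Fix a finite set $S_0$ of finite places, containing those at which $A$ ramifies, such that $J\supset\prod_{v\notin S_0}J_v$. The letter $S$ always denotes a finite set of finite places containing $S_0$. Thus $J=J_S\times\prod_{v\notin S}J_v$, where $J_S$ is open in $\prod_{v\in S}J_v$. If $v\notin S_0$ and $\chi$ is unramified at $v$, we write $\chi(v)$ for its value on the Frobenius element. Then $\chi(g)=\chi(v)^j$ for $g\in P_v$ with $N(g)=q_v^j$.

Let $F=(F_v)_v$ be a family of flags, one at each finite place, with shapes $\lambda_v$. We write $\pi_v,\hh_v,H_v,M_v,\xi_v$ for the objects attached to $F_v$, and use the subscript $S$ for their products over $S$; thus $H_S=\sum_{v\in S}H_v$. Let $p_v$ and $p_S$ be the projections onto the vectors fixed by $J_v$ and $J_S$, and put
\[
Z_v=\Tr(e^{-\beta H_v}p_v),\qquad Z_S=\Tr(e^{-\beta H_S}p_S).
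\]
Call $F$ \emph{$\beta$-admissible} if $\beta>d_v\,b(\lambda_v)$ for every $v$. By Proposition \ref{partition}, this holds if and only if every $Z_S$ is finite. In that case
\[
Z_v=\prod_{s\in\lambda_v}(1-\eps_{v,s})\inv,\qquad\text{where }\eps_{v,s}=q_v^{\,d_va(s)-h(s)\beta}.
\]
As there are finitely many shapes, $\eps_{v,s}\to0$ and $Z_v\to1$ when $q_v\to\infty$. Define a subgroup of $\hat\Omega$ by
\[
\Xi_{F,\beta}=\Big\{\chi\in\hat\Omega:\ \sum_v\ \sum_{s\in\lambda_v,\ \chi(v)^{h(s)}\ne1}\eps_{v,s}<\infty\Big\},
\]
where $v$ runs over the places outside $S_0$ at which $\chi$ is unramified.

The group $P$ acts irreducibly on $\hh_F=\bigotimes_v(\hh_v,\xi_v)$. This representation $\pi_F$ is induced from a character of the restricted product $Q$ of the groups $Q_{F_v}$. For $c\in\Omega$, let $f\in C(\Omega)$ act as multiplication by $g\mapsto f(gc)$. Since $Q$ is amenable, we obtain a representation $\pi_{F,c}$ of the reduced crossed product $\B$. These representations are irreducible and pairwise inequivalent. In each of them $\sigma$ is implemented by $H=\sum_vH_v$. Let $E_S$ be the projection onto $\hh_S\otimes\bigotimes_{v\notin S}\xi_v$.

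\begin{theorem}\label{main}
Let $\oo$ be any order in a finite-dimensional simple $\Q$-algebra $A$ which is not a totally definite quaternion algebra, and let $0<\beta<\infty$.
\begin{enumerate}
\item[(i)] For every $\beta$-admissible $F$ and every $c\in\Omega$, the limit
\[
\phi_{F,c,\beta}(a)=\lim_S\frac{\Tr\big(E_Se^{-\beta H}\pi_{F,c}(a)\big)}{\Tr\big(E_Se^{-\beta H}\pi_{F,c}(p_0)\big)},\qquad a\in\heck,
\]
exists and is an extreme KMS$_\beta$ state. Every extreme KMS$_\beta$ state has this form.
\item[(ii)] $\phi_{F,c,\beta}=\phi_{F',c',\beta}$ if and only if $F=F'$ and $\chi(c)=\chi(c')$ for all $\chi\in\Xi_{F,\beta}$.
\item[(iii)] If $\prod_vZ_v<\infty$, then $\Xi_{F,\beta}=\hat\Omega$ and $\phi_{F,c,\beta}$ is the Gibbs state of $H$ on $\pi_{F,c}(p_0)\hh_F$, of type I. This is the case if $\gap(\lambda_v)<\beta$ for almost all $v$, hence always if $\beta>n$.
\item[(iv)] If $\prod_vZ_v=\infty$, the factor of $\phi_{F,c,\beta}$ is injective of type III. If $\gap(\lambda_v)\ge\beta$ for almost all $v$, hence always if $\beta\le1$, then $\Xi_{F,\beta}$ is trivial and the type is III$_1$.
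\item[(v)] The extreme ground states are the vector states given by the lowest eigenspace of $H$ on $\pi_{F,c}(p_0)\hh_F$, with $F$ and $c$ arbitrary. This eigenspace is finite-dimensional.
\end{enumerate}
\end{theorem}

Since $b(1,\dots,1)=0$, admissible families exist for every $\beta>0$. Translation by $\Omega_0$ on $C(\Omega)$ defines symmetries of $(\heck,\sigma)$, and they act on these states by translating $c$.

We say that a representation of $\B$ \emph{lies over} $F$ if its restriction to each $P_v$ is a multiple of $\pi_v$. A functional $\phi$ on a corner lies over $F$ if $\rho_\phi$ does.

\begin{lemma}\label{over}
Every extreme KMS$_\beta$ state and every extreme ground state of $p_0\B p_0$ lies over a unique family of flags.
\end{lemma}

\begin{proof}
Write $\rho=\rho_\phi$ and fix $v$. Since $P_v$ is of type I, the centre of $\rho(P_v)''$ is the algebra of bounded measurable functions of $(F_v,\tau)$, for some measure class. Its elements commute with $\rho(P)$. The automorphisms $\Ad\rho(\chi)$ and $\sigma_t$ act on it through twisting by $\chi$ and $N^{it}$. By Proposition \ref{dual} twisting does not change the chain, so functions of $F_v$ alone are central in the factor $\M_\phi$. Hence only one chain $F_v$ occurs.

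Suppose it is not a flag, so that $r>0$. Let $z\in\GL_r(D)$ be the scalar $\varpi^{|\Omega/\Omega_0|}$, where $\varpi$ is a uniformizer of $K_v$. Evaluation of the central character of $\tau$ at $z$ defines a central unitary $w\in\rho(P_v)''$ with
\[
\rho(\chi)w\rho(\chi)^*=\chi(z)w,\qquad\sigma_t(w)=N(z)^{it}w .
\]
The function $1_{\Omega_0}$ is a combination of characters of $\Omega/\Omega_0$, and these equal $1$ at $z$. Hence $w$ commutes with $p_0$, and $wp_0$ is a unitary eigenvector of $\sigma$ in $p_0\M_\phi p_0$, with $N(z)>1$. The KMS condition would give $1=N(z)^{-\beta}$. For a ground state, $w^*$ would map the cyclic vector to a vector of negative energy in the range of $p_0$. Both are impossible.
\end{proof}

Let $\rho$ be a representation on $\hh$ lying over $F$, and let $\M=\rho(\B)''$. Since $\pi_S$ is irreducible, and by \eqref{E:cov}, there are factorizations
\begin{gather*}
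\hh=\hh_S\otimes\hh^S,\qquad\M=B(\hh_S)\mathbin{\bar\otimes}\M^S,\\
\rho(p)=p_S\otimes p^S,\qquad\rho(\chi)=M_S(\chi)\otimes\rho^S(\chi),
\end{gather*}
where $\rho^S$ is a representation of $\hat\Omega$. If $\chi$ is trivial on $\Omega_0$, then $M_S(\chi)$ commutes with $p_S$ and $\rho^S(\chi)$ commutes with $p^S$. The joint spectral projections of these operators give decompositions $p_S=\sum_\kappa p_{S,\kappa}$ and $p^S=\sum_\kappa p^S_\kappa$ over $\kappa\in\Omega/\Omega_0$, and
\begin{equation}\label{E:p0}
\rho(p_0)=\sum_\kappa p_{S,\kappa}\otimes p^S_{\kappa\inv}.
\end{equation}

\begin{lemma}\label{classes}
For large $S$, all $p_{S,\kappa}$ are nonzero. If $\rho(p)\ne0$, then all $p^S_\kappa$ are nonzero, for every $S$. The projections $\rho(p)$ and $\rho(p_0)$ have the same central support.
\end{lemma}

\begin{proof}
Given $S$, Chebotarev's theorem provides a finite set $T$, disjoint from $S$, whose Frobenius elements exhaust $\Omega/\Omega_0$. Both $0$ and $\log q_v$ are eigenvalues of $H_v$ on $p_v\hh_v$. Hence every class $\kappa$ occurs in $\bigotimes_{v\in T}p_v\hh_v$. This space is a tensor factor of $p^S\hh^S$, and of $p_{S'}\hh_{S'}$ for $S'\supset S\cup T$, which proves the first two assertions. By \eqref{E:p0}, $\rho(p)\ne0$ now implies $\rho(p_0)\ne0$. Applying this to subrepresentations gives the third.
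\end{proof}

Suppose $\Phi$ is a faithful normal semifinite weight on $\M$ with modular group $\sigma_{-\beta t}$. The operator $H_S$ has a basis of eigenvectors, and the corresponding matrix units of $B(\hh_S)$ are eigenvectors of $\sigma$. The KMS condition for them gives
\begin{equation}\label{E:product}
\Phi=\Tr(e^{-\beta H_S}\,\cdot\,)\otimes\Phi^S
\end{equation}
for a faithful normal weight $\Phi^S$ on $\M^S$.

\begin{lemma}\label{extend}
If a KMS$_\beta$ state of $p_0\B p_0$ lies over $F$, then $F$ is $\beta$-admissible. Restriction is a bijection from the cone of positive KMS$_\beta$ functionals on $p\B p$ lying over $F$ onto the corresponding cone for $p_0\B p_0$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the weight that Lemma \ref{weight} attaches to such a state. By \eqref{E:p0} and \eqref{E:product},
\[
1=\sum_\kappa\Tr(e^{-\beta H_S}p_{S,\kappa})\,\Phi^S(p^S_{\kappa\inv}).
\]
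By Lemma \ref{classes} the second factors are nonzero. So the first factors are finite, $Z_S<\infty$, and $F$ is admissible. For large $S$ the first factors are nonzero, so the second ones are finite. Thus $\Phi(p)=Z_S\Phi^S(p^S)<\infty$, and $\Phi$ gives an extension to $p\B p$.

Conversely, let $\omega$ on $p\B p$ lie over $F$, with restriction $\phi$. As $p_0$ has central support $1$ in $\M_\omega$, we have $\M_\omega=\M_\phi$. By the uniqueness in Lemma \ref{weight}, $\omega$ and $\phi$ have the same weight. So $\phi$ determines $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Parts} (i) \emph{and} (ii). The KMS$_\beta$ states lying over a given $F$ form a face, and different families give disjoint faces. By Lemmas \ref{over} and \ref{extend} it suffices to describe this face for $p\B p$ and an admissible $F$. The elements $pu_g\chi p$, with $\chi\in\hat\Omega$ and $g\in P_S=\prod_{v\in S}P_v$ for some $S$, are eigenvectors of $\sigma$ and span a dense subspace of $p\B p$. Put
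\begin{align*}
\tau_S(g,\chi)&=Z_S\inv\Tr\big(e^{-\beta H_S}p_S\pi_S(g)M_S(\chi)p_S\big),\\
\theta_v(\chi)&=Z_v\inv\Tr\big(e^{-\beta H_v}p_vM_v(\chi)p_v\big)\qquad(v\notin S_0).
\end{align*}
If $\chi$ is ramified at $v$, then $p_vM_v(\chi)p_v=0$. Otherwise Proposition \ref{partition} gives
\[
\theta_v(\chi)=\prod_{s\in\lambda_v}\frac{1-\eps_{v,s}}{1-\chi(v)^{h(s)}\eps_{v,s}} .
\]
Since $\chi$ has finite order and $\eps_{v,s}\to0$, both $|1-\theta_v(\chi)|$ and $1-|\theta_v(\chi)|$ are comparable, for large $q_v$, to the inner sum in the definition of $\Xi=\Xi_{F,\beta}$. Hence $\Theta_S(\chi)=\prod_{v\notin S}\theta_v(\chi)$ exists, and
\begin{equation}\label{E:tail}
\lim_S\Theta_S(\chi)=1\ \text{ if }\chi\in\Xi,\qquad \Theta_S(\chi)=0\ \text{ for all $S$ if }\chi\notin\Xi .
\end{equation}

It follows that the states $a\mapsto Z_{S'}\inv\Tr(E_{S'}e^{-\beta H}\pi_{F,c}(a))$ of $p\B p$ converge, as $S'$ grows, to a state $\omega_c$ with
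\begin{equation}\label{E:omega}
\omega_c(pu_g\chi p)=\tau_S(g,\chi)\,\Theta_S(\chi)\,\chi(c),\qquad g\in P_S .
\end{equation}
For $g\in P_{S'}$ the operator $\pi_{F,c}(pu_g\chi p)$ commutes with $E_{S'}$. So the approximating states eventually satisfy the KMS identity on any two of the spanning elements, and $\omega_c$ is KMS$_\beta$. The images of the cyclic vector under the elements $u_g\chi$, $g\in\bigcup_SP_S$, are total in the space of $\rho_{\omega_c}$. By \eqref{E:omega} and \eqref{E:cov}, their diagonal matrix coefficients on $P_v$ are normal for $\pi_v$. Hence $\omega_c$ lies over $F$. In particular $\omega_c(p_0)>0$, and $\phi_{F,c,\beta}$ is the normalized restriction of $\omega_c$.

Now let $\omega$ be any KMS$_\beta$ state of $p\B p$ lying over $F$. By \eqref{E:product},
\[
\omega(pu_g\chi p)=\tau_S(g,\chi)\,\mu_S(\chi),\qquad\text{where }\mu_S(\chi)=\frac{\Phi^S(p^S\rho^S(\chi)p^S)}{\Phi^S(p^S)} .
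\]
The function $\mu_S$ is positive definite, so it is given by a probability measure on $\Omega$, also denoted by $\mu_S$. Splitting off one more place $v\notin S$ gives
\begin{equation}\label{E:recursion}
\mu_S(\chi)=\theta_v(\chi)\,\mu_{S\cup\{v\}}(\chi).
\end{equation}
Let $\mu$ be a weak* cluster point of the net $(\mu_S)$. Then $\mu_S(\chi)=\Theta_S(\chi)\mu(\chi)$, that is, $\omega=\int\omega_c\,d\mu(c)$.

Conversely, every such integral is a KMS$_\beta$ state lying over $F$. Since $\pi_S$ is irreducible, $\tau_S(\cdot,\chi)$ is not identically zero. So by \eqref{E:tail} and \eqref{E:omega} the integral determines, and is determined by, the numbers $\mu(\chi)$ for $\chi\in\Xi$. The face is therefore affinely isomorphic to the set of probability measures on $\Omega/\Xi^\perp$, with the $\omega_c$ as point masses. This proves (i) and (ii).

\emph{Part} (iii). If $\prod_vZ_v<\infty$, then $\sum_{v,s}\eps_{v,s}<\infty$ and $e^{-\beta H}$ has finite trace on $\pi_F(p)\hh_F$. This gives the first assertion. If $v\notin S_0$ and $\gap(\lambda_v)<\beta$, then \eqref{E:gap} gives
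\[
a(s)-h(s)\beta\le h(s)(\gap(\lambda_v)-\beta)-1<-1 .
\]
As there are finitely many shapes, the second assertion follows.

\emph{Part} (iv). Write $\omega=\omega_c$. It suffices to treat the factor $\mathcal R=p\M_\omega p$, of which ours is a corner. Each $p^S\rho^S(\chi)p^S$ is either zero or $\rho^S(\chi)p^S$, so these operators commute. Thus $\mathcal R$ is generated by the increasing type I algebras $B(p_S\hh_S)\mathbin{\bar\otimes}\{p^S\rho^S(\chi)p^S:\chi\in\hat\Omega\}''$, and is injective.

By \eqref{E:product}, the subalgebra $\mathcal R_0$ generated by the $B(p_S\hh_S)$ is an infinite tensor product with respect to Gibbs states. Their largest eigenvalues $Z_v\inv$ tend to $1$, and $\sum_v(1-Z_v\inv)=\infty$. Such a product is of type III \cite[Lemma 2.14]{AW}. Being $\sigma$-invariant, $\mathcal R_0$ is the range of a faithful normal conditional expectation on $\mathcal R$. The range of such an expectation on a semifinite algebra is semifinite \cite{Tom}, so $\mathcal R$ is of type III.

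Suppose $\gap(\lambda_v)\ge\beta$ for almost all $v$. By \eqref{E:gap} and admissibility, almost all gaps equal $\gamma=\lceil\beta\rceil$, and almost every $\lambda_v$ has a box with $h(s)=1$ and $\eps_{v,s}=q_v^{\gamma-1-\beta}\ge q_v\inv$. So $\Xi$ is trivial by Chebotarev's theorem. It remains to show that the Connes spectrum of $\sigma$ on $\mathcal R$ contains $\log R$ for each $R>1$.

Fix $0<\delta<\min(1,R-1)$, a set $S$ and a finite set of characters. Call $v\notin S$ good if these characters are trivial on $P_v$ and $\gap(\lambda_v)=\gamma$. The number of good $v$ with $q_v\le y$ is asymptotic to a positive multiple of $y/\log y$. For $y=(2R)^k$ with $k$ large, we can therefore match the good places with norm in $(y,(1+\delta)y]$ injectively to good places with norm in $(Ry,R(1+\delta)y]$. This gives disjoint pairs $(v_j,w_j)$ with
\[
q_{v_j}<q_{w_j},\qquad|\log(q_{w_j}/q_{v_j})-\log R|<\delta,\qquad\sum_jq_{v_j}\inv=\infty .
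\]
At a good place, the eigenvalue $\log q_v$ has multiplicity at least $q_v^{\gamma-1}$. Choose subspaces $\mathcal E_j$ and $\mathcal E_j'$ of these eigenspaces at $v_j$ and $w_j$, both of dimension $q_{v_j}^{\gamma-1}$. Let $s_j\in B(p_{v_j}\hh_{v_j}\otimes p_{w_j}\hh_{w_j})\subset\mathcal R_0$ be a partial isometry from $\mathcal E_j\otimes\xi_{w_j}$ onto $\xi_{v_j}\otimes\mathcal E_j'$. The numbers
\[
\alpha_j=\omega(s_j^*s_j)=q_{v_j}^{\gamma-1-\beta}/(Z_{v_j}Z_{w_j})
\]
tend to $0$ and have infinite sum, and $\omega(s_js_j^*)\le\alpha_j$. Keep a finite set of indices with $1/8\le\sum_j\alpha_j\le1/4$, and put
\[
u=\sum_js_j\prod_{i\ne j}(1-s_i^*s_i-s_is_i^*).
\]
The summands are eigenvectors of $\sigma$ with frequencies within $\delta$ of $\log R$. They have orthogonal initial projections and orthogonal final projections. So $u$ is a partial isometry, and
\[
\omega(u^*u)\ge\sum_j\alpha_j\Big(1-2\sum_i\alpha_i\Big)\ge\frac1{16}.
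\]
Also $\|\sigma_{\pm i\beta/2}(u)\|\le B:=(Re^\delta)^{\beta/2}$. Hence $\|au\|_\omega\le B\|a\|_\omega$ for $a\in\mathcal R$, where $\|a\|_\omega^2=\omega(a^*a)$. Finally, $u$ commutes with $pu_g\chi p$ for $g\in P_S$ and the chosen $\chi$.

Letting $S$ and the set of characters grow, we obtain a sequence $u_k$ that eventually commutes with each spanning element. The bound just proved gives $\|[u_k,a]\|_\omega\to0$ for all $a\in\mathcal R$. The weak cluster points of $u_k^*u_k$ are central, hence scalars at least $1/16$. For a nonzero $\sigma$-invariant projection $p'\in\mathcal R$ we conclude that
\[
\liminf_k\|p'u_kp'\|_\omega^2=\liminf_k\omega(p'u_k^*u_kp')\ge\omega(p')/16>0 .
\]
So the spectrum of $\sigma$ on $p'\mathcal Rp'$ comes within $\delta$ of $\log R$. As $\delta$ and $p'$ are arbitrary, $\mathcal R$ is of type III$_1$.

\emph{Part} (v). For $\beta>n$ every $F$ is admissible. So by (iii), $H$ is bounded below with compact resolvent on $\pi_{F,c}(p_0)\hh_F$, and this space is nonzero by Lemma \ref{classes}. The listed states are therefore pure ground states.

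Conversely, let $\phi$ be an extreme ground state, with cyclic vector $\xi$ and generator $L$. By Lemma \ref{over} it lies over some $F$, and $L=H_S\otimes1+1\otimes L^S$. Fix $S$ such that all $p_{S,\kappa}$ are nonzero. The range of each contains an eigenvector of $H_S$, so \eqref{E:p0} and positivity of $L$ on the range of $p_0$ give $L^S\ge-C$ on $p^S\hh^S$, for some $C$. Tensoring with $\xi_v$ shows that $L^{S\cup\{v\}}$ satisfies the same bound, for every $v\notin S$. Increasing $C$, we may assume $H_S\ge-C$ on $p_S\hh_S$.

Then $L\ge\log q_v-2C$ on the part of the range of $p$ that is orthogonal to $\xi_v$ in the factor $\hh_v$. As $L\xi=0$, the vector $\xi$ is fixed by the projection onto $\xi_v$ for almost all $v$. Hence $\rho_\phi|_P$ contains $\pi_F$. Since $\pi_F\otimes\chi\cong\pi_F$, the isotypic component is invariant under $\B$, so it is the whole space. By irreducibility, $\hat\Omega$ acts on the multiplicity space by a single character $c\in\Omega$. Thus $\rho_\phi\cong\pi_{F,c}$, and $L-H$ is a scalar.
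\end{proof}

\section{Definite quaternion algebras}\label{S:definite}

In the remaining case strong approximation fails and $\Omega$ is only a homogeneous space. The definition of $\pi_{F,c}$ still makes sense when all the flags are trivial, since then $Q=X$ acts trivially on $\Omega$. We denote these representations by $\pi_c$.

\begin{theorem}\label{definite}
Let $\oo$ be any order in a totally definite quaternion algebra $A$.
\begin{enumerate}
\item[(i)] For $0<\beta<1$ there are no KMS$_\beta$ states.
\item[(ii)] The extreme KMS$_1$ states are indexed by $\prod_v\mathbb P^1(K_v)$, where $v$ runs over the finite places at which $A$ splits. They are of type III$_1$.
\item[(iii)] For $1<\beta\le2$ there is a unique KMS$_\beta$ state, and it is of type III$_1$.
\item[(iv)] For $2<\beta<\infty$ the extreme KMS$_\beta$ states are indexed by $c\in\Omega$, and are the Gibbs states on the range of $\pi_c(p_0)$. The extreme ground states are the vector states of lowest energy in these spaces.
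\end{enumerate}
\end{theorem}

We recall what we need about automorphic forms. The locally constant functions on $\Omega$ form a direct sum of irreducible representations of $G$. Each summand is either spanned by a character $\chi\circ\nrd$, or corresponds by \cite{JL} to a unitary cuspidal representation of $\GL_2$ over $K$. Let $f$ lie in a summand and be fixed by $W_v$, where $v\notin S_0$ and $q=q_v$. Summing over the cosets $W_vg$ of integral matrices with $N(g)=q^k$, we have
\[
\sum_{W_vg}f(gc)=t_kf(c),\qquad\sum_{k\ge0}t_kT^k=(1-\alpha T)\inv(1-\alpha'T)\inv .
\]
For a character, $\{\alpha,\alpha'\}=\{\chi(v),q\chi(v)\}$. In the cuspidal case $|\alpha|,|\alpha'|\le q^{3/4}$, by the Gelbart--Jacquet bound \cite{GJ}.

\begin{proof}[Proof of Theorem \ref{definite}]
\emph{Reduction to measures.} Let $U=\Gamma\cap W$, and let $U_0$ be the closure of $\oo^*\cap K$. As $A$ is totally definite, $U_0$ has finite index in $U$, so it is a compact open central subgroup of $\Gamma$. Identify $X$ with its dual using the local characters $\psi\circ\trd$, and let $Y$ be the annihilator of $\hat\oo$. By \eqref{E:corner}, $\heck$ is the corner of
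\[
\mathcal A=C_0(X/U_0)\rtimes_r(\Gamma/U_0)
\]
defined by $1_Yp_U$. Here $\Gamma$ acts by left multiplication and $p_U$ averages over $U/U_0$.

The group $\Gamma=A^*U_0$ acts freely on $X'=\{x:x_v\ne0\text{ for all }v\}$. Indeed, if $aux=x$ with $a\in A^*$, $u\in U_0$ and $x\in X'$, then the reduced characteristic polynomial of $a$ has the root $u_v\inv$ in every $K_v$. So it splits over $K$, whence $a\in K$ and $au=1$.

For each $v$, a power of a generator of a principal power of the prime ideal of $v$ gives an $a\in K^*$ with $N(a)>1$ that maps $Y\cap\{x_v=0\}$ onto itself. By the unitary eigenvector argument of Lemma \ref{over}, the spectral measure in the representation of a KMS$_\beta$ or ground state is concentrated on $X'$. Let $Y'$ be a Borel fundamental domain for $U/U_0$ in $(Y\cap X')/U_0$. The $\sigma$-invariant partial isometry $|U/U_0|^{1/2}p_U1_{Y'}$ shows that, in such a representation, $1_Y$ is a sum of $|U/U_0|$ projections equivalent to $1_Yp_U$. By Lemma \ref{weight}, KMS$_\beta$ functionals therefore extend uniquely to $1_Y\mathcal A1_Y$.

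This is the algebra of an \'etale groupoid. A KMS functional on it that is concentrated on points with trivial isotropy is given by a quasi-invariant measure with the prescribed Radon--Nikodym cocycle, and conversely \cite[Theorem 1.3]{N3}. Thus extreme KMS$_\beta$ states correspond to rays of ergodic Radon measures on $X$ with
\begin{equation}\label{E:scaling}
\nu(gB)=N(g)^{-\beta}\nu(B)
\end{equation}
for $g\in\Gamma$. Since $\Gamma$ and $G$ are unimodular, induction identifies these with the ergodic Radon measures $\nu$ on $\Omega\times X$ that satisfy \eqref{E:scaling} for the diagonal action of $G$.

\emph{The marginal on $X$.} By ergodicity, $x_v$ lies almost surely in a single nonzero $G_v$-orbit. As $\Omega$ is compact, the marginal $\bar\nu$ on $X$ is a Radon measure satisfying \eqref{E:scaling}. An orbit carries at most one such measure up to scale, so $\bar\nu$ is a product of local measures.

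On the open orbit the local measure is $N^{-\beta}$ times Haar measure. By Proposition \ref{partition} it is finite on compact subsets of $A_v$ for all $\beta>0$ if $A_v$ is a division algebra, and exactly for $\beta>1$ if $A_v$ is split. In the split case there are also the orbits of rank one, which are indexed by $\mathbb P^1(K_v)$ and isomorphic to $K_v^2\setminus\{0\}$. Lebesgue measure on them satisfies \eqref{E:scaling} with $\beta=1$. No other exponent is possible, because $N$ is nontrivial on the stabilizers.

This proves (i), and shows that $\bar\nu$ is unique for $\beta>1$ and is determined by a point of $\prod_v\mathbb P^1(K_v)$ for $\beta=1$. With $dc$ the invariant probability measure on $\Omega$, the measure $dc\otimes\bar\nu$ always satisfies \eqref{E:scaling}. We show next that $\nu=dc\otimes\bar\nu$ if $1\le\beta\le2$.

\emph{The case $\beta=1$.} A vector with integral coordinates in $K_v^2$ is imprimitive with probability $q_v^{-2}$. By the Borel--Cantelli lemma, $\bar\nu$ is concentrated on one $G$-orbit. So $\nu$ is determined by a probability measure $\mu$ on $\Omega$ invariant under a stabilizer $G_x$. We may assume that $G_x$ contains $\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$ at every split place. The cosets defining $t_1$ are represented by $q$ matrices $\left(\begin{smallmatrix}1&b\\0&\varpi\end{smallmatrix}\right)$ and by $\varpi\left(\begin{smallmatrix}1&0\\0&\varpi\inv\end{smallmatrix}\right)$. Hence
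\[
t_1\mu(f)=(q+z)\mu(f),
\]
where $z$ is the scalar of modulus one with $f(\varpi c)=zf(c)$. For a nontrivial summand we can choose $v$ with $t_1\ne q+z$: take $q$ large in the cuspidal case, and $\chi(v)\ne1$ otherwise. Thus $\mu(f)=0$, and $\mu=dc$.

\emph{The case $1<\beta\le2$.} Normalize $\nu$ to be a probability on $\Omega\times Y$. By \eqref{E:scaling} for $G_S$, the variables $x_S$ and $x_S\inv c$ are independent. So $\nu$ is determined by the laws $\mu_S$ of $x_S\inv c$. For $v\notin S$ we have $x_S\inv c=x_v\cdot x_{S\cup\{v\}}\inv c$. Hence $\mu_S$ is $W_v$-invariant, and for $f$ as above
\[
\mu_S(f)=\frac{(1-q^{-\beta})(1-q^{1-\beta})}{(1-\alpha q^{-\beta})(1-\alpha'q^{-\beta})}\,\mu_{S\cup\{v\}}(f).
\]
The fraction has modulus at most $1$, being an eigenvalue of an averaging operator. For a nontrivial summand its modulus is at most $1-\delta q^{1-\beta}$, with $\delta>0$ fixed, on a set of places of positive density. The product over $v\notin S$ is then zero. Thus $\mu_S=dc$ for all $S$.

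\emph{The type.} Since the action is free, we must show that a bounded measurable function $\Psi$ on $\Omega\times X\times\R$ is constant if it is invariant under $g(c,x,t)=(gc,gx,t+\log N(g))$. Let $f$ be cuspidal.

If $\beta=1$, view $\Psi$ as a $G_x$-invariant function on $\Omega\times\R$, and put $\Psi^f(t)=\int\Psi(c,t)f(c)\,dc$. The coset representatives above give
\[
t_1\Psi^f(t)=q\Psi^f(t+\log q)+z\Psi^f(t-\log q).
\]
Taking sup norms with $q$ large gives $\Psi^f=0$.

If $1<\beta\le2$, the conditional expectation of $\Psi|_{\Omega\times Y\times\R}$ given $(c,x_S,t)$ has the form $\Psi_S(x_S\inv c,t-\log N(x_S))$. For $v\notin S$ the function $\Psi_S$ is $W_v$-invariant, and
\[
\Psi_S^f(t)=(1-q^{-\beta})(1-q^{1-\beta})\sum_kt_kq^{-k\beta}\,\Psi^f_{S\cup\{v\}}(t-k\log q).
\]
Since $\prod_{v\notin S}(1-q_v^{1-\beta})(1-q_v^{3/4-\beta})^{-2}=0$, we get $\Psi_S^f=0$ for all $S$.

In both cases $\Psi$ depends on $c$ only through its image in the group $\Omega^{ab}=\A_{K,f}^*/\overline{K^+}$. The arguments of Section \ref{S:main} apply without change to $p(C(\Omega^{ab})\rtimes_rP)p$. The measure $dc\otimes\bar\nu$ defines a KMS$_\beta$ state of this algebra. In its representation $P_v$ acts by a multiple of the representation induced from the character $x_v$ of the translation subgroup. So the state lies over the trivial flags if $\beta>1$. If $\beta=1$ it lies over flags of shape $(1,1)$ at the split places, because the regular representation of $K_v\rtimes K_v^*$ is a multiple of its infinite-dimensional irreducible representation. By the proof of Theorem \ref{main}, it is the only KMS$_\beta$ state over these flags, and it is a factor state of type III$_1$. The function $\Psi$ defines a central element of its continuous core, so $\Psi$ is constant. This proves (ii) and (iii).

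\emph{Low temperatures.} For $\beta>2$, the Borel--Cantelli lemma shows that $\bar\nu$ is concentrated on $G\subset X$. An ergodic $\nu$ then lives on one $G$-orbit in $\Omega\times G$. These orbits are indexed by $\Omega$ and carry the representations $\pi_c$. Each gives a Gibbs state, since $\prod_vZ_v<\infty$.

For an extreme ground state, $L\ge0$ on the range of $1_Y$, by the equivalence of projections above. Hence the cyclic vector $\xi$ satisfies $1_Yu_\gamma\xi=0$ whenever $\gamma\in\Gamma$ and $N(\gamma)<1$. Let $x\in Y\setminus G$. There are $g\in G$ with $gx\in Y$ and $N(g)$ arbitrarily small: use the stabilizer of a singular $x_v$, or else $g=x_v\inv$ with $x_v\notin W_v$ and $q_v$ large. Write $g=k\gamma$, with $\gamma\in\Gamma$ and $k$ in a fixed compact set. Then $j\gamma x\in Y$ for a fixed positive integer $j$, and $N(j\gamma)<1$ if $N(g)$ is small. So $\xi$ is supported on $G$. By irreducibility the representation lives on one orbit and is some $\pi_c$, which proves (iv).
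\end{proof}

\section{Examples and class fields}\label{S:examples}

For $n=1$ there is only one family of flags, and Theorem \ref{main} takes the following form. For the maximal order this recovers the classifications in \cite{LvF,LNT}.

\begin{corollary}
Let $\oo$ be any order in a number field $K$. For $0<\beta\le1$ there is a unique KMS$_\beta$ state, and it is of type III$_1$. For $1<\beta<\infty$ the extreme KMS$_\beta$ states are of type I and are indexed by $\Gal(K^\Sigma/K)$.
\end{corollary}

The system of \cite{LLN1} has $\oo=\Mat_2(\Z)$ and $\Sigma=\{\infty\}$, so that $\Omega=\Omega_0=\hat\Z^*$. A flag at a prime $\ell$ is either trivial, with $b(\lambda)=1$, or a line taken twice, with $b(\lambda)=0$. Theorem \ref{main} gives the following.

\begin{corollary}
Consider the Hecke system of $\Mat_2(\Z)\rtimes\operatorname{SL}_2(\Z)\subset\Mat_2(\Q)\rtimes\GL_2^+(\Q)$.
\begin{enumerate}
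\item[(i)] For $0<\beta\le1$ the extreme KMS$_\beta$ states are indexed by $\prod_\ell\mathbb P^1(\Q_\ell)$.
\item[(ii)] For $1<\beta<\infty$ they are indexed by the pairs consisting of $F\in\prod_\ell(\mathbb P^1(\Q_\ell)\sqcup\{*\})$ and $c\in\hat\Z^*/\Xi^\perp$. Here $\Xi$ is the group of Dirichlet characters $\chi$ with
\[
\sum_{\ell:\ F_\ell=*,\ \chi(\ell)\ne1}\ell^{1-\beta}<\infty .
\]
\end{enumerate}
\end{corollary}

By \cite{LLN1} there is exactly one regular KMS$_\beta$ state for $1<\beta\le2$, whereas we have found uncountably many extreme ones. The conjecture that all KMS$_\beta$ states are regular for $\beta\ne0,1$ is therefore false.

For a number field the symmetry is either unbroken or completely broken. In the noncommutative case the intermediate class fields occur as well.

\begin{corollary}
Let $A$ be as in Theorem \ref{main}, with $n\ge2$, and let $n-1<\beta\le n$. For every finite extension $K'$ of $K$ in $K^\Sigma$ there is a $\beta$-admissible $F$ with $\Omega/\Xi_{F,\beta}^\perp=\Gal(K'/K)$.
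\end{corollary}

\begin{proof}
Take the trivial flag at the places outside $S_0$ that split completely in $K'$, and flags of shape $(1,\dots,1)$ elsewhere. The latter contribute a convergent series, since $\beta>1$. So $\chi\in\Xi_{F,\beta}$ if and only if $\sum q_v^{n-1-\beta}$, taken over the former places with $\chi(v)\ne1$, is finite. By Chebotarev's theorem this holds exactly when $\chi$ factors through $\Gal(K'/K)$.
\end{proof}

\begin{remark}
For $\oo=\Mat_n(\Z)$ and flags of constant shape $\lambda$, KMS$_\beta$ states lying over $F$ exist exactly when $\beta>b(\lambda)$. There is a single one, of type III$_1$, for $b(\lambda)<\beta\le\gap(\lambda)$. For $\beta>\gap(\lambda)$ the symmetry is completely broken, and the partition function is
\[
\prod_{s\in\lambda}\zeta\big(h(s)\beta-a(s)\big).
\]
For $n=2$ this gives $\zeta(\beta)\zeta(2\beta)$ in addition to the familiar $\zeta(\beta)\zeta(\beta-1)$. For $n=3$ the shape $(2,1)$ gives $\zeta(\beta)^2\zeta(2\beta-1)$ and has $b(\lambda)=1/2$. So the Hecke algebra of the $3\times3$ integer matrices has a phase transition at $\beta=1/2$.
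\end{remark}

\end{document}
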